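\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\im}{{\rm Im}\,}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{center}
{\bf\LARGE Schwinger pair production in a field $E(x_+,x_-)$, to all orders
in its derivatives}\\[8mm]
Abstract
\end{center}

We give a closed formula for the complete derivative expansion of the one--loop
effective Lagrangian, and of the pair production rate, in a longitudinal
electric field which depends on both light--cone coordinates
$x_\pm=x_3\pm x_0$. It replaces the functional integral of Avan, Fried and
Gabellini by a series of logarithms, whose arguments obey the recursion of the
two--dimensional Toda lattice. At each order in derivatives the series
converges, for any field strength. For a class of positive analytic fields,
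which includes two crossed pulses on a constant background, we also prove that
the expansion is asymptotic to the exact Minkowski Lagrangian, to all orders.
The formula reduces to that of Tomaras, Tsamis and Woodard when one coordinate
is absent. Its first correction reproduces the known two--derivative rate.

\newpage

Schwinger's rate of pair production in a constant electric field \cite{Sch}
keeps its form when $E_3$ is a positive function of one light--cone coordinate,
$x_+$ or $x_-$. This was discovered by Tomaras, Tsamis and Woodard (TTW)
\cite{TTW}, and later confirmed by functional and worldline methods \cite{FW}.
Avan, Fried and Gabellini \cite{AFG} then let the field depend on both
coordinates. They found each term of Schwinger's sum multiplied by a factor
${\cal M}_n$, given by a functional integral which they could only approximate.

For a general field the corrections with two derivatives are known
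\cite{GS,DH,Kar}, and there are Feynman rules for the higher ones \cite{GS}.
All orders have been found for the solvable ${\rm sech}^2$ profiles, where the
series diverges \cite{DH}, and worldline instantons give a semiclassical
approximation for weak fields \cite{DS}. We know of no closed expression for
all orders in a general $E(x_+,x_-)$, and of no proof that this Minkowski
series is asymptotic. We obtain here the expression, and the proof for the
fields specified in (B) below.

Let $f=gE>0$ and $\Box=4\partial_+\partial_-=\partial_3^2-\partial_0^2$. For a
complex squared mass $z$, define functions $h_j(x;z)$ by
\be\label{toda}
h_0=z,\qquad h_1=z-2if,\qquad h_{j+1}=2h_j-h_{j-1}-\Box\ln h_j ,
\ee
and set
\be\label{gamma}
\gamma_a=\sum_{r=0}^\infty\frac1{r+1}\sum_{l=0}^r(-1)^l\binom rl\ln h_{a+l},
\qquad a=0,1 .
\ee
These expressions are to be expanded in derivatives of $f$, and
$\gamma_a^{(k)}$ denotes the part with $2k$ derivatives. Our main result is
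that the vacuum persistence amplitude is $\exp\int d^4x\,\ell$, with
\be\label{main}
\ell=\frac{i}{16\pi^2}\int_{m^2}^{m^2-i\infty}\!dz\,(z-m^2)
\Bigl[\gamma_0+\gamma_1-2\ln z-\frac{2f^2}{3z^2}\Bigr].
\ee
This holds in two senses.

\medskip\noindent
(A) {\em For any smooth $f>0$ and any $k$, the series for $\gamma_a^{(k)}$
converges absolutely when $\im z<0$, and its contribution to (\ref{main}) is
the term of the effective Lagrangian with $2k$ derivatives. The sum continues
analytically to $z>0$, where
\be\label{Pn}
\im(\gamma_0+\gamma_1)=2\pi\sum_{n=1}^\infty e^{-\tau_nz}\,{\cal P}_n(z),
\qquad\tau_n=\frac{n\pi}{gE},
\ee
with ${\cal P}_n$ a polynomial in $z$ at each order. With $\alpha=g^2/4\pi$,
the vacuum decay rate per unit volume is}
\be\label{rate}
\begin{gathered}
w=-2\,\re\ell=\frac{\alpha E^2}{\pi^2}\sum_{n=1}^\infty\frac1{n^2}\,
e^{-n\pi m^2/gE}\,{\cal M}_n ,\\
{\cal M}_n=\int_0^\infty\!dt\;t\,e^{-t}\,{\cal P}_n(m^2+t/\tau_n).
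\end{gathered}
\ee

\noindent
(B) {\em Let $f=F(\omega x_+,\omega x_-)$, where $F$ is bounded and holomorphic
in a strip $|\im X_\pm|<{\rm const}$, and
\be\label{hyp}
F\ge F_0>0\ \hbox{ for real $X$},\qquad
\Bigl|\frac{\partial F}{\partial X_\pm}\Bigr|\le\frac{C}{1+|X_\pm|^2}\
\hbox{ in the strip}.
\ee
Fix $m>0$ and the point $X=\omega x$. Then the exact $\ell$, defined below with
Feynman's prescription, exists. For every $N$ it differs from the sum of the
terms $k<N$ of (\ref{main}) by $O(\omega^{2N})$ as $\omega\to0$.}

\medskip
Neither $gE/m^2$ nor the total variation of $E$ is assumed to be small. The
conditions (\ref{hyp}) admit, for example, $E=E_0+E_+(x_+)+E_-(x_-)$ with
$E_0>0$ and positive Gaussian, Lorentzian or ${\rm sech}^2$ pulses $E_\pm$.

Several of the ingredients are classical. Eq.~(\ref{toda}) is the Toda lattice
obeyed by a chain of Laplace transformations, which Novikov and Veselov used to
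construct solvable magnetic Schr\"odinger operators \cite{NV}. When $h_j$ is
linear in $j$, (\ref{gamma}) is the series of Guillera and Sondow for the
digamma function \cite{GuSo}. The proof of (B) uses complex deformation in the
manner of Aguilar and Combes \cite{AC}. The new steps are the identification of
(\ref{gamma}) with the Green function at coincident points, and the choice of a
deformation under which the electric field remains real.

\medskip
We start from the proper--time representation of
$L[A]=\ln\langle0|S|0\rangle$, with radiative corrections omitted as in
\cite{AFG}. Orient the $3$ axis so that the covariant derivatives along $x_\pm$
satisfy
\[
4[D_+,D_-]=c,\qquad c=-2if .
\]
The longitudinal part of the squared Dirac operator consists of two copies of
each of
\[
H_0=-4D_+D_-=-D^2+if,\qquad H_1=-4D_-D_+=-D^2-if .
\]
Let $K_a(s)=\langle x|e^{-isH_a}|x\rangle$ in the $(x_0,x_3)$ plane. The
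transverse motion gives a factor $1/4\pi is$, so that after Schwinger's two
subtractions $L[A]=\int d^4x\,\ell$, with
\be\label{pt}
\ell=\frac i{4\pi}\int_0^\infty\frac{ds}{s^2}\,e^{-ism^2}
\Bigl[K_0+K_1-\frac1{2\pi s}\Bigl(1+\frac{f^2s^2}3\Bigr)\Bigr].
\ee
Introduce the transforms
\be\label{Gam}
\Gamma_a(z)=\ln z-4\pi\int_0^\infty\!ds\,e^{-isz}
\Bigl[K_a(s)-\frac1{4\pi s}\Bigr].
\ee
Along the contour of (\ref{main}) one has
$\int dz\,(z-m^2)e^{-isz}=-e^{-ism^2}/s^2$. Hence (\ref{pt}) is (\ref{main})
with $\Gamma_a$ in place of $\gamma_a$, and the problem is to compare these two
functions.

To give the exact quantities a meaning we impose Feynman's prescription through
a slightly complex metric \cite{eps},
\be\label{ieps}
D_\pm\to D_\pm-i\varepsilon D_\mp ,\qquad\varepsilon\to0^+ .
\ee
To first order this adds $-2i\varepsilon(p_0^2+p_3^2)$ to $p^2$. We take as the
definition of $\Gamma_a$ the differentiated form of (\ref{Gam}),
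\be\label{def}
\partial_z\Gamma_a=-4\pi i\lim_{\varepsilon\to0^+}
\langle x|(H_a+z)^{-2}|x\rangle ,
\ee
with $\Gamma_a-\ln z\to0$ as $z\to m^2-i\infty$. The exact $\ell$ is
(\ref{main}) with these $\Gamma_a$.

The derivative expansion is defined as usual. We put the point $x$ at the
origin, choose the radial gauge, and expand $H_a$ about its constant--field
part. Then $K_a^{(k)}$ is the sum of the terms of the Dyson series which carry
$2k$ derivatives of $f$; odd orders vanish by parity. The unperturbed kernel
between the origin and a point $y$ is
\[
\frac f{4\pi}\bigl[\coth fs+(-1)^a\bigr]
\exp\Bigl[\frac{if}4\,y_+y_-\coth fs\Bigr].
\]
The vertices are polynomials in $y$ and $\partial_y$. In the interaction
picture $y$ and $\partial_y$ evolve linearly, with coefficients built from
$e^{\pm2fs}$. It follows that
\be\label{form}
K_a^{(k)}\ \hbox{ is a polynomial in }\ s,\ e^{\pm2fs},\ \coth fs .
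\ee
Being analytic for $s>0$, each $K_a^{(k)}$ is fixed by its expansion at $s=0$.
That expansion is the part with $2k$ derivatives of the DeWitt series, which
(\ref{Gam}) turns into a series in $1/z$. The DeWitt coefficients are universal
real polynomials in $c$ and its $\partial_\pm$ derivatives, and are the same in
either signature \cite{heat}. We may therefore compute them in the Euclidean
plane.

\medskip
For this step, then, let $x_\pm=x_3\pm ix_4$, and consider the more general
operator ${\cal H}_0=-4D_+D_-+h$. The potentials are smooth, complex and of
compact support. We take $h=\lambda\hat h$ with $\lambda$ large, where $\hat h$
is smooth, has positive real part, and is constant outside a compact set.
Starting from $h_0=h$ and $\nabla_0=D_-$, the Laplace transformation
$\nabla_{j+1}=h_j\nabla_jh_j^{-1}$ generates the chain
\be\label{chain}
{\cal H}_j=-4D_+\nabla_j+h_j=-4\nabla_jD_++h_{j-1}.
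\ee
Writing $c_j=4[D_+,\nabla_j]$, we have
\be\label{step}
h_j-h_{j-1}=c_j,\qquad c_{j+1}=c_j-\Box\ln h_j .
\ee
For $h=z$ this is (\ref{toda}), and ${\cal H}_a=H_a+z$ for $a=0,1$.

When $\lambda$ is large, the operators with $|j|\le1$ have inverses $G_j$ on
$L^2$. Eq.~(\ref{chain}) gives
${\cal H}_{j+1}\nabla_j=\nabla_{j+1}{\cal H}_j$, and hence
$\nabla_jG_j=G_{j+1}\nabla_{j+1}$. Therefore
\begin{align*}
4D_+\nabla_0G_0&=h_0G_0-1, & 4D_+G_0\nabla_0&=h_{-1}G_{-1}-1,\\
4\nabla_0G_0D_+&=G_1h_0-1, & 4G_0\nabla_0D_+&=G_0h_{-1}-1 ,
\end{align*}
and these four relations combine into
\be\label{comm}
4\bigl[D_+,[\nabla_0,G_0]\bigr]=h_0G_0-h_{-1}G_{-1}-G_1h_0+G_0h_{-1}.
\ee
The kernels have the Hadamard form
\[
G_j(x,y)=-\frac1{4\pi}\bigl[\ln|x-y|^2+\rho_j(y)\bigr]+o(1),
\]
which may be differentiated along the diagonal. A commutator with a derivative
acts on a kernel as $\partial_x+\partial_y$, and so annihilates the logarithm.
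A commutator with a potential multiplies the kernel by a function which
vanishes at $x=y$. On the right of (\ref{comm}) the logarithms cancel. Letting
$x\to y$, we obtain the exact relation
\be\label{lin}
h_0(\rho_1-\rho_0)-h_{-1}(\rho_0-\rho_{-1})=-\Box\rho_0 .
\ee
This is the linearized Toda equation. It plays the part which the
Gel'fand--Dikii equation \cite{GD} plays in one dimension.

As $\lambda\to\infty$, the symbol expansion of the resolvent \cite{heat} gives
$\rho_0$, apart from a numerical constant, as a universal series
$\rho=\ln h+\cdots$. The further terms are non--constant monomials in $1/h$,
$c$ and the derivatives of $h$ and $c$. They are dimensionless, so each has
negative degree in $h$, where differentiated factors of $h$ are counted too.
The series for $\rho_{\pm1}$ are $T^{\pm1}\rho$, where $T$ is the substitution
(\ref{step}),
\[
Tc=c-\Box\ln h,\qquad Th=h+Tc .
\]
The derivatives of $h$ and $c$ at a point can be chosen freely, so (\ref{lin})
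becomes an identity of formal series,
\be\label{linT}
(1-T^{-1})\bigl[h\,(T-1)\rho\bigr]=-\Box\rho .
\ee

To solve it, assign to a monomial the weight (number of factors $c$) $+$
(number of derivatives). Then $T-1$ raises the weight, and any power series in
$T-1$ is well defined. Since $T$ is an automorphism, $\ln T$ is a derivation,
and it commutes with $T$ and $\Box$. Consider
\be\label{cand}
\gamma=\frac{\ln T}{T-1}\,\ln h=\sum_{r=0}^\infty\frac{(1-T)^r}{r+1}\,\ln h .
\ee
By the derivation property, $h(T-1)\gamma=(\ln T)h$. Because $(1-T^{-1})h=c$,
the left side of (\ref{linT}), evaluated on $\gamma$, is $(\ln T)c$. Because
$-\Box\ln h=(T-1)c$, the right side is also $(\ln T)c$. Thus $\gamma$ is a
solution.

Suppose that $\rho-\gamma\neq0$. Among its terms with the fewest derivatives,
select those with the fewest factors $c$, and call their sum $\Delta$. This is
a finite sum, homogeneous in $h$ of some degree $d<0$. The corresponding part
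of (\ref{linT}) reads
\[
{\sf D}\,(h\,{\sf D}\Delta)=0 ,
\]
where ${\sf D}$ is the derivative in $t$ along the line $h\to h+tc$. On this
line $h\,{\sf D}\Delta$ is therefore constant. If $c\ne0$ it is also $O(t^d)$
as $t\to\infty$, so it vanishes. The same argument then applies to $\Delta$
itself and gives $\Delta=0$, a contradiction. Hence $\rho=\gamma$. Setting
$h=z$ in $\gamma$ and $T\gamma$, we conclude that (\ref{gamma}) and (\ref{Gam})
have the same formal expansion in $1/z$.

\medskip
We return to Minkowski space. The pair production terms are exponentially small
in $z$, so this equality of series must be promoted to an equality of
functions. Two summations of (\ref{toda}) give
\be\label{sum}
h_j=z+jc-\sum_{l=0}^{j-1}(j-l)\,\Box\ln h_l .
\ee
By induction, each order $k\ge1$ of $\ln h_j$ is built from the sequence
\[
\frac1{z+jc}=i\int_0^\infty\!ds\,e^{-isz}\,e^{-2jfs}
\]
by finitely many linear combinations, products, multiplications by $j$ and
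partial sums. Let ${\cal E}$ be the class of sequences of the form
$\int_0^\infty ds\,e^{-isz}\Lambda_j(s)$, where $\Lambda_j$ is a finite sum of
terms
\be\label{class}
j^{\,b}\int dt\;W(s,t)\,e^{-j\sigma},\qquad\sigma=2fs\,\xi(t),\quad 0\le\xi\le1 .
\ee
Here $b\ge0$ is an integer and $t$ ranges over a unit cube. The functions $\xi$
and $W$ are continuous, and $W$ is holomorphic and polynomially bounded in the
strip $|\im s|<\pi/2f$.

The class ${\cal E}$ is closed under products, which correspond to the
convolution $s\int_0^1dt\,\Lambda_j(ts)\Lambda'_j((1-t)s)$. It is closed under
partial sums by the identity
\[
\sum_{l=0}^{j-1}e^{-l\sigma}=\frac{j\,\sigma}{1-e^{-\sigma}}
\int_0^1\!dt\,e^{-jt\sigma}
\]
and its derivatives in $\sigma$. It also contains $\ln(1+jc/z)$, for which
$\Lambda_j=2jf\int_0^1dt\,e^{-2jfst}$. Thus every order of $\ln(h_j/z)$ belongs
to ${\cal E}$.

The summation in (\ref{gamma}) leaves the constant $\ln z$ unchanged, and turns
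$e^{-j\sigma}$ into
\be\label{newton}
e^{-a\sigma}\sum_{r=0}^\infty\frac{(1-e^{-\sigma})^r}{r+1}
=\frac{\sigma\,e^{-a\sigma}}{1-e^{-\sigma}} .
\ee
A factor $j^{\,b}$ becomes $(-\partial_\sigma)^b$. The series converges locally
uniformly where $|1-e^{-\sigma}|<1$, which is a complex neighborhood of
$[0,\infty)$. For $\sigma\ge0$ the absolute values of the terms of any
derivative sum to $O(1+\sigma)$. This follows from (\ref{newton}) and from
\[
\sum_{r\ge b}\frac{r!}{(r-b)!\,(r+1)}\,e^{-b\sigma}(1-e^{-\sigma})^{r-b}
\le(b-1)!\,,\qquad b\ge1 .
\]
Consequently the series for $\gamma_a^{(k)}$ converges absolutely when
$\im z<0$. Apart from $\ln z$ at $k=0$, its sum is the Laplace transform of a
function of $s$ which is analytic near $[0,\infty)$ and polynomially bounded on
it. The Taylor series of this function at $s=0$ may be computed term by term.
By the formal identity just proved, it is that of $-4\pi K_a^{(k)}$, with the
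free kernel subtracted at $k=0$. Two analytic functions with the same Taylor
series coincide, and so
\be\label{ident}
\gamma_a^{(k)}=\delta_{k0}\ln z-4\pi\int_0^\infty\!ds\,e^{-isz}
\Bigl[K_a^{(k)}(s)-\frac{\delta_{k0}}{4\pi s}\Bigr].
\ee
This proves (\ref{main}) order by order.

To extract the rate, note that transposition exchanges $H_0$ and $H_1$ and
reverses the sign of $c$. Since the DeWitt polynomials are real and
$\bar c=-c$, we have
\be\label{refl}
\overline{K_0^{(k)}(s)}=-K_1^{(k)}(-s)
\ee
for real $s$. The polynomial bound found above therefore holds at $s\to-\infty$
as well as at $s\to+\infty$. A decomposition of (\ref{form}) into partial
fractions in $e^{2fs}$ now shows that $K_a^{(k)}$ is a polynomial in $s$ and
$\coth fs$ alone.

Tilting the $s$ contour below the real axis continues (\ref{ident}) to $z>0$.
By (\ref{refl}), subtracting the complex conjugate of $\gamma_0+\gamma_1$ adds
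the mirror image of this contour. The two pieces close around the poles at
$s=-i\tau_n$, which gives (\ref{Pn}) with
\[
{\cal P}_n(z)=2\pi\,e^{\tau_nz}\mathop{\rm Res}_{s=-i\tau_n}
e^{-isz}\,(K_0+K_1).
\]
The sum $K_0+K_1$ is even in $f$, so on dimensional grounds the bracket of
(\ref{pt}) is $O(s^2)$. At each order the bracket of (\ref{main}) is thus
$O(z^{-3})$, and the $z$ contour may be turned onto the real axis:
\[
w=\frac1{8\pi^2}\int_{m^2}^\infty\!dz\,(z-m^2)\,\im(\gamma_0+\gamma_1).
\]
Inserting (\ref{Pn}) yields (\ref{rate}), and completes the proof of (A).

\medskip
We turn to (B). The difficulty is that the Minkowski Green function does not
decay along the light cone, so it reaches regions where a Taylor expansion of
the field is useless. An ordinary Wick rotation would make the gauge potential
complex and large. We shall instead deform the plane along a flow which
preserves the flux $f\,dx_+dx_-$. This changes the metric and leaves the real
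potential as it is.

The class (\ref{hyp}) is invariant under translations, so we may take the point
of observation to be $X=0$. We write $\langle X\rangle=(1+|X|^2)^{1/2}$ and
suppose $\omega\le1$. Below, $C$ and $\kappa$ are positive constants which may
depend on $F$, $m$ and $N$, but not on $\omega$, $\varepsilon$ or $z$. Define
the vector field
\be\label{V}
V^\pm=\frac{\eta(X_\mp)}{F},\qquad\eta(X)=\sinh(\beta\arctan X).
\ee
It is bounded and holomorphic in a narrower strip, it vanishes at the origin,
and $FV$ has zero divergence. Since $\eta'\ge\beta|\eta|\langle X\rangle^{-2}$
and $\eta'\ge\beta\langle X\rangle^{-2}$, the conditions (\ref{hyp}) allow us
to fix $\beta$ so large that, for real $X$,
\be\label{mono}
\kappa\langle X_\pm\rangle^{-2}\le\frac{\partial V^\mp}{\partial X_\pm}
\le C\langle X_\pm\rangle^{-2}.
\ee
The upper bound holds in modulus throughout the narrower strip.

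The flow $\Phi_\theta$ of $V$ exists for complex $|\theta|<\theta_0$. Its
Jacobian matrix $M=\partial\Phi_\theta/\partial X=1+O(\theta)$ is holomorphic
in $\theta$, and bounded together with all its derivatives in $X$. Gronwall's
inequality, applied to $\partial_\theta M=(\partial V)M$, gives
$|M^\mp{}_\pm|\le C|\theta|\langle X_\pm\rangle^{-2}$. Cauchy's estimate in
$\theta$ then gives
\be\label{M}
M^\mp{}_\pm=\theta\,\frac{\partial V^\mp}{\partial X_\pm}
+O\bigl(\theta^2\langle X_\pm\rangle^{-2}\bigr).
\ee

For real $\theta$ we change variables by $\Phi_\theta$. The flux is preserved,
so the potential changes by a gradient, which a gauge transformation removes.
The regulated derivatives (\ref{ieps}) become
\be\label{U}
{\cal D}_\pm=\sum_{i=\pm}(U^{-1})^i{}_\pm\,D_i,\qquad
U=\frac1{1+\varepsilon^2}
\begin{pmatrix}1&i\varepsilon\\ i\varepsilon&1\end{pmatrix}M ,
\ee
with the original $D_\pm$. The origin is fixed and $\det M=1$ there, so
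$\langle0|(H_a+z)^{-2}|0\rangle$ is unchanged. For complex $\theta$ we use
(\ref{U}) to define $H_0=-4{\cal D}_+{\cal D}_-$ and
$H_1=-4{\cal D}_-{\cal D}_+$.

Let
\[
J=\det U,\qquad p=U^-{}_+/U^-{}_-,\qquad q=U^+{}_-/U^+{}_+ .
\]
The rows of $U$ are gradients, so the columns of $JU^{-1}$ have zero
divergence. One integration by parts therefore gives
\begin{align}
Q[\phi]&\equiv\int J\,\bar\phi\,(H_1+z)\phi
=4\int\overline{D_-\phi}\,D_+\phi+z\int J|\phi|^2\nonumber\\
&\qquad+4\int\frac{2pq\,\re(\overline{D_-\phi}\,D_+\phi)
-q|D_+\phi|^2-p|D_-\phi|^2}{1-pq}\,.\label{Q}
\end{align}
By the commutation relation, the imaginary part of the first term is exactly
$-\int f|\phi|^2$. It is here that we need the potential to have remained real.

Take $\theta_0$ and $\varepsilon$ small, and let $\theta$ range over the union
of the sector $\im\theta>|\re\theta|$, $|\theta|<\theta_0$, and the disc
$|\theta|<\kappa\varepsilon$. This set is connected. By (\ref{M}),
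\[
p=i\varepsilon+\theta\,\frac{\partial V^-}{\partial X_+}
+O\Bigl(|\theta|\bigl(\varepsilon+|\theta|\langle X_+\rangle^{-2}\bigr)\Bigr).
\]
Thus, by (\ref{mono}), both $|p|$ and $\im p$ are comparable to
$\varepsilon+|\theta|\langle X_+\rangle^{-2}$. The same holds for $q$, with
$X_-$ in place of $X_+$. The mixed term in the numerator of (\ref{Q}) is at
most $|pq|^{1/2}(|q||D_+\phi|^2+|p||D_-\phi|^2)$, and can be absorbed.

Now let $z_0$ lie on the contour of (\ref{main}), and let
$|z-z_0|<\kappa|z_0|$. Since $J$ is close to $1$, we have
$f-\im(zJ)\ge\kappa|z|$, provided $\theta_0$, $\varepsilon$ and $\kappa$ are
small in terms of $F_0/m^2$. Altogether,
\be\label{coerc}
-\im Q[\phi]\ge\kappa\int\Bigl(|z||\phi|^2+|q||D_+\phi|^2+|p||D_-\phi|^2\Bigr).
\ee
For $\varepsilon>0$ the Lax--Milgram theorem shows that $H_1+z$ is invertible,
with $\|(H_1+z)^{-1}\|\le C/|z|$. Then $H_0+z$ is invertible too, since
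\be\label{H0}
(H_0+z)^{-1}=z^{-1}\bigl[1+4{\cal D}_+(H_1+z)^{-1}{\cal D}_-\bigr].
\ee
These inverses are holomorphic in $\theta$, and by elliptic regularity so is
$\langle0|(H_a+z)^{-2}|0\rangle$. This quantity is constant for small real
$\theta$, hence on the whole connected set. We may therefore evaluate it at
$\theta=i\theta_0/2$, where the operators remain locally elliptic as
$\varepsilon\to0$.

At this value of $\theta$ a Taylor expansion is legitimate. To make it uniform
in $z$, rescale by
\[
y=|z_0|^{1/2}x,\qquad\zeta=z/|z_0|,\qquad\omega'=\omega/|z_0|^{1/2},
\]
and divide $H_a$ by $|z_0|$. In the radial gauge its expansion is
$\sum_j\omega'^{\,j}H^{[j]}$, where $H^{[j]}$ is a sum of terms
$y^\mu\partial^\nu$ with $|\nu|\le2$ and $|\mu|-|\nu|\ge j-2$. The Taylor
remainders have the same form, multiplied by functions all of whose derivatives
are uniformly bounded.

Let ${\cal C}^n$ be the space of distributions $\phi$ such that, for every
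multi--index $\mu$, $y^\mu\phi$ lies in the Sobolev space of order $n+|\mu|$.
Such a $\phi$ is smooth and rapidly decreasing away from the origin. We have
$\delta(y)\in{\cal C}^{-2}$, and $H^{[j]}$ maps ${\cal C}^n$ into
${\cal C}^{n+j-2}$.

Moreover, $(H^{[0]}+\zeta)^{-1}$ maps ${\cal C}^n$ into ${\cal C}^{n+2}$,
uniformly in the parameters. Indeed, a local elliptic parametrix gains two
orders and reduces the claim to a smooth, rapidly decreasing source. The
estimate (\ref{coerc}) holds with the coefficients frozen at the origin, where
$|p|$ and $|q|$ are bounded below, and it survives conjugation by any power of
$\langle\kappa'y\rangle$ if $\kappa'$ is small enough. The solution therefore
decreases rapidly, and so do its derivatives, by interior elliptic estimates.
For $a=0$ one also uses (\ref{H0}).

We can now define $\varphi_j\in{\cal C}^j$ recursively by
\[
(H^{[0]}+\zeta)\varphi_0=\delta,\qquad
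(H^{[0]}+\zeta)\varphi_j=-\sum_{l=1}^jH^{[l]}\varphi_{j-l}.
\]
Then
\[
(H_a+\zeta)\sum_{j<2N}\omega'^{\,j}\varphi_j=\delta+\omega'^{\,2N}{\cal R},
\]
with ${\cal R}$ uniformly bounded in ${\cal C}^{2N-2}$. Take $N\ge3$. The
estimate (\ref{coerc}) bounds $(H_1+\zeta)^{-1}{\cal R}$ and
$(H_1+\zeta)^{-1}{\cal D}_-{\cal R}$ in $L^2$, and elliptic regularity bounds
them and their first derivatives near $y=0$. With (\ref{H0}), this shows for
both values of $a$ that the exact Green function differs from the finite sum by
$O(\omega'^{\,2N})$ near the origin. The difference is holomorphic in $\zeta$,
so its $\zeta$ derivative obeys the same bound. The functions
$\partial_\zeta\varphi_j\in{\cal C}^{j+2}$ are continuous, and vanish at $y=0$
for odd $j$ by parity. In the original units, we have expanded
$\langle0|(H_a+z)^{-2}|0\rangle$ in powers of $\omega^2$, with a remainder at
most $C\omega^{2N}|z|^{-N-1}$, uniformly in $\varepsilon$.

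It remains to let $\varepsilon\to0$ and to identify the coefficients. The
$\varphi_j$ and ${\cal R}$ are continuous at $\varepsilon=0$. The functions
$(H_1+\zeta)^{-1}{\cal R}$ and $(H_1+\zeta)^{-1}{\cal D}_-{\cal R}$ stay
bounded in the norm
\be\label{norm}
\|\phi\|+\|\langle X_-\rangle^{-1}D_+\phi\|+\|\langle X_+\rangle^{-1}D_-\phi\| ,
\ee
and their weak limits solve the equations with $\varepsilon=0$. Such a solution
is unique. To see this, let $\phi$ solve the homogeneous equation, and apply
(\ref{coerc}) to $\chi\phi$, where $\chi=\chi_1(X_+/R)\chi_1(X_-/R)$ and
$\chi_1$ is a smooth cutoff equal to $1$ on $[-1,1]$. Only terms containing
derivatives of $\chi$ survive in $Q[\chi\phi]$. Since
$|\partial_\pm\chi|\le C\langle X_\pm\rangle^{-1}$, they are bounded by the
tails of the integrals in (\ref{norm}), and tend to zero as $R\to\infty$. Hence
$\phi=0$. Uniqueness and local ellipticity give convergence near the origin, so
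the limit (\ref{def}) exists.

At fixed $\varepsilon>0$ the same expansion can be carried out at $\theta=0$,
with constants depending on $\varepsilon$. The quantity expanded does not
depend on $\theta$, so neither do its coefficients. At $\theta=0$ the recursion
for $\varphi_j$ is the Laplace transform of the Dyson series, written in the
constant metric (\ref{ieps}). By (\ref{ident}), the limit $\varepsilon\to0$
therefore gives
\[
\Bigl|\partial_z\Gamma_a-\sum_{k<N}\partial_z\gamma_a^{(k)}\Bigr|
\le C\,\omega^{2N}|z|^{-N-1}.
\]
Integrating from $m^2-i\infty$, we find that $\Gamma_a$ is given with an error
at most $C\omega^{2N}|z|^{-N}$. For $N\ge3$ this contributes $O(\omega^{2N})$
to (\ref{main}). Smaller $N$ follow, because each term of the expansion is
finite. This proves (B).

\medskip
The simplest illustration is a field which depends on only one of $x_\pm$. Then
$\Box\ln h_j=0$ and $h_j=z+jc$. With $\mu=z/c$ and $\psi$ the digamma function,
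$\gamma_a=\ln c+\psi(\mu+a)$, and
$\im(\gamma_0+\gamma_1)=\pi[\coth(\pi z/2f)-1]$. Thus ${\cal M}_n=1$, which is
the TTW result.

For a check involving both coordinates we work out the next order. Set
\[
u=\frac{\Box f}f,\qquad v=\frac{4\,\partial_+f\,\partial_-f}{f^2},\qquad
\Psi_b=\sum_{l=0}^{j-1}\frac1{(l+\mu)^b}.
\]
Since $\Box\ln(z+lc)=ul/(l+\mu)-vl^2/(l+\mu)^2$, eq.~(\ref{sum}) gives
\[
-c\,(\ln h_j)^{(1)}=\frac{(u-v)\,j(j+1)}{2(j+\mu)}
+(2v-u)\mu\Bigl[\Psi_1-\frac j{j+\mu}\Bigr]
-v\mu^2\Bigl[\Psi_2-\frac{\Psi_1}{j+\mu}\Bigr].
\]
The right side of (\ref{newton}) is the derivative in $j$, at $j=a$, of
$\sum_{l<j}e^{-l\sigma}$. To evaluate (\ref{gamma}) one may therefore form
$\sum_{l<j}\ln h_l$, continue it in $j$, and differentiate at $j=a$. The
continuation with polynomial growth in $\re j\ge0$ is unique, by Carlson's
theorem. Here
\begin{align*}
-c\sum_{l<j}(\ln h_l)^{(1)}
&=\frac{u-v}2\Bigl[\frac{j(j-1)}2+j(1-\mu)+\mu(\mu-1)\Psi_1\Bigr]\\
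&\quad+(2v-u)\mu\bigl[(j+2\mu-1)\Psi_1-2j\bigr]\\
&\quad-v\mu^2\bigl[(j+\mu-\tfrac12)\Psi_2-\Psi_1-\tfrac12\Psi_1^2\bigr],
\end{align*}
with $\Psi_1=\psi(j+\mu)-\psi(\mu)$ and $\Psi_2=\psi'(\mu)-\psi'(j+\mu)$. In
terms of $\Theta=\psi(\mu)+\psi(\mu+1)$, the derivatives at $j=0$ and $j=1$ add
up to
\[
-c\,\bigl(\gamma_0^{(1)}+\gamma_1^{(1)}\bigr)
=u\Bigl[3\mu+\frac1{2\mu}-\frac32\mu^2\Theta'\Bigr]
+v\Bigl[\mu^3\Theta''+\frac92\mu^2\Theta'-7\mu-\frac1{2\mu}\Bigr].
\]
For real $z$ one has $\im\Theta=\pi\coth(\pi z/2f)$, so that
\[
{\cal P}_n=1+\frac{(\tau_nz)^2}{4\pi nf}
\Bigl[\frac32u+v\Bigl(\tau_nz-\frac92\Bigr)\Bigr]+\cdots .
\]
With $b_n=n\pi m^2/gE$, eq.~(\ref{rate}) then yields
\be\label{M1}
{\cal M}_n=1+\frac1{4\pi nf}\Bigl[\frac32u\,(b_n^2+4b_n+6)
+v\Bigl(b_n^3+\frac32b_n^2-3\Bigr)\Bigr]+\cdots .
\ee
Up to a total derivative in $w$, this is equivalent to
\be\label{M1int}
{\cal M}_n\simeq1+\frac{(\partial_0f)^2-(\partial_3f)^2}{8\pi nf^3}\,
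\bigl(b_n^3+3b_n^2+6b_n+6\bigr),
\ee
which is the known two--derivative rate \cite{GS,DH}.

To the same order, eq.~(1) of \cite{AFG} gives
${\cal M}_n=1-n^3\pi^3v/12f$. This does not depend on $m$, and agrees with
neither (\ref{M1}) nor (\ref{M1int}). In eq.~(9) of that paper the Fourier
variables $\Omega_\pm$ are replaced by derivatives with respect to the paths
$u_\pm$, although the potential $A_+$ in the same exponent also depends on
those paths. Eqs.~(\ref{toda})--(\ref{rate}) thus correct the earlier
expression, besides making it explicit.

\medskip
The closed formula has some immediate extensions. A constant magnetic field $B$
along the $3$ axis only quantizes the transverse momentum. At each order in
derivatives, therefore,
\[
w=\frac{|gB|}{4\pi^2}\sum_{l=0}^\infty\Bigl(1-\frac{\delta_{l0}}2\Bigr)
\int_{m^2+2l|gB|}^\infty\!dz\;\im(\gamma_0+\gamma_1).
\]
Also, the identity $\rho=\gamma$ was proved for an arbitrary function $h$. The
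choice $h=z-if$ gives the DeWitt series of scalar electrodynamics. A scalar
potential, or the conformal factor of a curved metric, can likewise be absorbed
in $h$. Thus (\ref{cand}) generates all the diagonal heat coefficients of any
scalar operator of Laplace type in two dimensions, each from finitely many
steps of (\ref{step}). A closed formula of a different kind for the Laplacian
on a surface was given by Polterovich \cite{Pol}.

Finally, the error bound has been proved only under the conditions of (B). It
does not cover these extensions, or fields which vanish or change sign. Its
constants depend on $m^2/F_0$, so it makes no statement about the weak--field
limit at fixed Keldysh parameter, where the instanton methods of \cite{DS} are
used. Nor do we claim that the sum over the order $k$ converges; the solvable
examples of \cite{DH} indicate that in general it does not.

\end{document}
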